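\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mf}{\mathfrak}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Acan}{A_{\mathrm{can}}}
\newcommand{\hook}{\mathbin{\lrcorner}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title{A Short Proof of the Index and Uniqueness Theorems\\ for the Standard $G_2$-Instanton}
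\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Driscoll's theorem that the moduli space of $G_2$-instantons on $\R^7$
asymptotic to the canonical connection on $S^6$ has virtual dimension $1$ for rates in $(-2,-1)$
and $8$ for rates in $(-1,0)$. The eigenvalues of modulus less than $2$ of the twisted Dirac
operator on the link are shown to be those of Kostant's cubic Dirac operator, so that they can be
read off from Casimir constants. The same argument covers the examples of Clarke, Lotay-Oliveira
and Oliveira on the Bryant-Salamon manifolds. As an application we give a direct proof of
Driscoll's uniqueness theorem: every unobstructed instanton on $\R^7$ with this limit is the
standard one.
\end{abstract}

\tableofcontents

\section{Introduction}

A $G_2$-instanton is a connection on a $G_2$-manifold whose curvature, as a 2-form, lies in the
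subspace $\mf{g}_2\subset\Lambda^2$. The basic example is the standard instanton on $\R^7$, which
has gauge group $G_2$ and is due to G\"unaydin-Nicolai \cite{GN}. Harland et al.\ \cite{HILP}
described it as a solution of an ordinary differential equation, running from a flat connection to
the canonical connection $\Acan$ of the nearly K\"ahler $S^6$. Examples with similar asymptotics
were found on the Bryant-Salamon manifolds by Clarke \cite{Clarke}, Oliveira \cite{Oliveira} and
Lotay-Oliveira \cite{LO}.

The deformation theory of such asymptotically conical (AC) instantons is due to Driscoll
\cite{Driscoll}, building on the work of Charbonneau-Harland \cite{CH} on the link. He proved that
the moduli space containing the standard instanton has virtual dimension $1$ for rates in $(-2,-1)$
and $8$ for rates in $(-1,0)$. From this he deduced that an unobstructed instanton with the same
limit must be standard. His results have been applied on $\R^4\times S^3$ by Stein-Turner
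\cite{ST}, and Ghosh \cite{Ghosh} has developed a parallel theory in the $\mathrm{Spin}(7)$ case.

The virtual dimension depends on the eigenvalues in $(-2,2)$ of a twisted Dirac operator $B$ on the
link. In \cite{Driscoll} this operator is compared with the cubic Dirac operator by a norm
estimate. The estimate leaves three representations of $G_2$ undecided, and two of them are settled
by constructing explicit bases of intertwiners and diagonalising a $10\times10$ and a $12\times12$
matrix. This article removes that calculation. The two operators differ only on the two scalar
components of a spinor, and a short identity shows that these components vanish for every
eigenspinor with eigenvalue in $(-2,2)$. In the range that matters the two operators therefore have
the same eigenspinors. The idea that the scalar components of an eigenspinor satisfy equations of
their own was used by Y.~Wang \cite{YWang} for a related operator on $S^5$.

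Section~\ref{sec:prelim} fixes notation and recalls the Lockhart-McOwen theorem, which is our only
analytic input beyond standard elliptic theory. Section~\ref{sec:eigen} contains the comparison
just described. It uses the known formula for the square of the cubic Dirac operator
\cite{Kostant,Agricola,CH}, whose proof we include. The virtual dimension is then calculated in
Section~\ref{sec:std} (Theorem~\ref{thm:dim}).

In Section~\ref{sec:unique} we prove the uniqueness theorem (Theorem~\ref{thm:unique}). The
strategy of finding symmetries by a dimension count is Driscoll's. We locate the symmetries with a
centre of mass, which avoids the list of subgroups of $G_2$, and we solve the resulting equation by
separating real and imaginary parts. No result of \cite{Driscoll} is used in the proofs. As in
\cite{Driscoll}, we do not decide whether the standard instanton is itself unobstructed.

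\section{Preliminaries}\label{sec:prelim}

\subsection{The Nearly K\"ahler Six-Sphere}\label{sec:sphere}

Let $\varphi$ be the standard 3-form on $\R^7$ and $\psi=*\varphi$. We identify vectors with
1-forms, and 2-forms with skew endomorphisms by $\langle\alpha u,v\rangle=\alpha(u,v)$. The algebra
$\mf{g}_2=\{\alpha\,;\,\alpha\wedge\psi=0\}$ is the orthogonal complement of the forms
$v\hook\varphi$.

Fix a unit vector $e$, with stabiliser $H=\SU(3)$ in $G=G_2$. Then $e^\perp\cong\C^3$ and
$\varphi=e\wedge\omega+\operatorname{Im}\Omega$, where $\omega=\langle J\cdot,\cdot\rangle$ and
$\Omega$ are the standard K\"ahler and complex volume forms. Put $\tau=-\operatorname{Re}\Omega$.
For $u,v\in e^\perp$ we have
\begin{equation}\label{eq:tau}
|\tau|^2=4,\qquad \langle u\hook\tau,v\hook\tau\rangle=2\langle u,v\rangle,\qquad
Ju\hook\varphi=e\wedge u-u\hook\tau .
\end{equation}
Hence the forms $m(u)=e\wedge u+\frac12u\hook\tau$ lie in $\mf{g}_2$, and they make up the
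orthogonal complement $\mf{m}$ of $\mf{h}=\mf{su}(3)$. They satisfy $m(u)e=u$ and
$\tr m(u)^2=-3|u|^2$. We give $\mf{g}_2$ the inner product $-\frac13\tr_{\R^7}(XY)$ and use the
isometry $m$ to identify $e^\perp$ with $\mf{m}$, so that $G/H$ is the unit sphere. Since
$[m(u),m(v)]e=m(u)v-m(v)u$, we find
\begin{equation}\label{eq:bracket}
\langle[u,v],w\rangle=\tau(u,v,w)\qquad\text{for }u,v,w\in\mf{m}.
\end{equation}

Throughout, $\{e_a\}$ and $\{h_i\}$ are orthonormal bases of $\mf{m}$ and $\mf{h}$. For an
irreducible representation $V$ of $G$, let $c_V\geq0$ be the scalar by which
$-\sum e_a^2-\sum h_i^2$ acts. For an irreducible representation $W$ of $H$, let $c_W\geq 0$ be the
scalar by which $-\sum h_i^2$ acts. Taking traces on $\R^7$ gives
\begin{equation}\label{eq:cas}
c_{\R^7}=\tfrac{14\cdot3}{7}=6,\qquad c_{\mf{m}}=\tfrac{8\cdot 3}{6}=4 .
\end{equation}

Let $S\cong\R^8$ be the spinor module of $\mf{m}$, with the convention $u\cdot u=-|u|^2$. A skew
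endomorphism of $\mf{m}$ acts on $S$ as one half of the corresponding 2-form, and we write
$\sigma_i$ for the action of $h_i$. Under $\SU(3)$ we have $S=\R^2\oplus S_0$, where $\R^2$ is
trivial and $S_0\cong\mf{m}$. Let $T$ be Clifford multiplication by $\frac14\tau$. The following
facts are well known (compare \cite[Lemma 2]{CH}).

\begin{lemma}\label{lem:spin}
There is a splitting $\R^2=S_+\oplus S_-$ into lines such that $T=\pm1$ on $S_\pm$ and $T=0$ on
$S_0$. Moreover $\mf{m}\cdot S_\pm\subset S_0$ and $4T^2-\sum\sigma_i^2=4$.
\end{lemma}

\begin{proof}
The map $T$ is symmetric and $\SU(3)$-equivariant, and it anticommutes with the volume element. So
it is traceless on both $\R^2$ and $S_0$, and it vanishes on $S_0$ by Schur's lemma. Since
$\tr T^2=8|\tau|^2/16=2$, its eigenvalues on $\R^2$ are $\pm1$. The inclusion follows from the
equivariance of Clifford multiplication, and the last identity from $c_{\mf{m}}=4$.
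\end{proof}

\subsection{Gauge Theory on AC \texorpdfstring{$G_2$}{G2}-Manifolds}

Let $M$ be an AC $G_2$-manifold with link $\Sigma$. Our main case is $M=\R^7$ and $\Sigma=S^6$. Let
$P\to M$ be a principal bundle with compact structure group $K$, identified on the end of $M$ with
the pullback of a bundle over $\Sigma$. A connection $A$ on $P$ is a \emph{$G_2$-instanton} if
$F_A\wedge\psi=0$. It is \emph{asymptotic} to a connection $A_\infty$ over $\Sigma$, with rate
$\mu<0$, if $|\nabla^j(A-A_\infty)|=O(r^{\mu-1-j})$ for all $j\geq0$. The moduli space
$\mathcal{M}(A_\infty,\mu)$ consists of such instantons, modulo gauge transformations which tend to
the identity with rate $\mu$.

Write $\curl_Aa=*(\psi\wedge\dd_Aa)$. The deformation operator of $A$ is
\[
D_A(\phi,a)=(\dd_A^*a,\ \dd_A\phi+\curl_Aa),\qquad (\phi,a)\in(\Omega^0\oplus\Omega^1)(M,\Ad P).
\]
This is the Dirac operator of $M$ twisted by $A$ (see \cite{KL}). The instanton equation gives
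\begin{equation}\label{eq:complex}
\curl_A\dd_A\phi=0,\qquad \dd_A^*\curl_Aa=0 .
\end{equation}
Let $\rho\geq1$ be a smooth function equal to $r$ near infinity, and let $L^2_{k,\delta}$ be the
Sobolev space with squared norm $\sum_{j\leq k}\int|\rho^{j-\delta}\nabla^j\eta|^2\rho^{-7}$. For
any $\mu\in\R$ we consider
\[
D_{A,\mu}=D_A\colon L^2_{k+1,\mu-1}\to L^2_{k,\mu-2}.
\]
On the end, $D_A$ is asymptotic to the Dirac operator of the cone, which is
$\dd r\cdot\big(\partial_r+r^{-1}(3+B)\big)$. Here $B$ is the Levi-Civita Dirac operator of
$\Sigma$, twisted by $A_\infty$ acting on the adjoint bundle. It is self-adjoint and anticommutes
with the volume element, so its spectrum is symmetric about $0$. We call $\mu$ \emph{critical} if
$\mu+2$ is an eigenvalue of $B$. The general theory of elliptic operators on AC manifolds now takes
the following form.

\begin{theorem}[Lockhart-McOwen \cite{LM}, see also \cite{Marshall}]\label{thm:LM}
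If $\mu$ is not critical then $D_{A,\mu}$ is Fredholm. Its kernel consists of smooth sections and
is independent of $k$, and its cokernel is dual to $\ker D_{A,-4-\mu}$. If $\mu<\mu'$ are not
critical, then $\ind D_{A,\mu'}-\ind D_{A,\mu}$ is the number of eigenvalues of $B$ in
$(\mu+2,\mu'+2)$, counted with multiplicity.
\end{theorem}

Applying this to the pair of rates $-4-\mu$ and $\mu$, we obtain for all non-critical $\mu>-2$
\begin{equation}\label{eq:index}
\ind D_{A,\mu}=-\ind D_{A,-4-\mu}
=\tfrac12\,\#\{\text{eigenvalues $\lambda$ of $B$ with }|\lambda|<\mu+2\}.
\end{equation}

\begin{definition}
As in \cite{Driscoll}, the \emph{virtual dimension} of $\mathcal{M}(A_\infty,\mu)$ at a
non-critical rate is $\ind D_{A,\mu}$. We call $A$ \emph{unobstructed} if $D_{A,\mu}$ is surjective
for at least one non-critical $\mu<0$.
\end{definition}

The space $\ker D_{A,-4-\mu}$ shrinks as $\mu$ grows. So if $A$ is unobstructed, then $D_{A,\mu}$
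is surjective for every non-critical $\mu\geq0$.

\section{A Lichnerowicz Formula and the Small Eigenvalues}\label{sec:eigen}

In this section $\Sigma=G/H$, and $A_\infty=\Acan$ is the canonical connection on the bundle
associated to $G\to G/H$ by a homomorphism $H\to K$. We write $\nu_i$ for the action of $h_i$ on
the Lie algebra $\mf{k}$ of $K$.

\subsection{The Cubic Dirac Operator}

A twisted spinor is an $H$-equivariant map $\eta\colon G\to S\otimes\mf{k}$, and it splits as
$\eta=\eta_++\eta_0+\eta_-$ according to Lemma~\ref{lem:spin}. Let $R_X$ denote differentiation
along the left-invariant vector field $X\in\mf{g}$. Equivariance says that
$(R_{h_i}+\sigma_i)\eta=-\nu_i\eta$.

The canonical connection differentiates in the direction $u\in\mf{m}$ by $R_u$. The Levi-Civita
connection is $R_u+\frac12[u,\cdot]_{\mf{m}}$ on vector fields, and so by \eqref{eq:bracket} it is
$R_u+\frac14u\hook\tau$ on spinors. Since $\sum e_a\cdot(e_a\hook\tau)=3\tau$, we obtain
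\[
B=Q+3T,\qquad\text{where }Q=\sum_ae_a\cdot R_{e_a}.
\]
The \emph{cubic Dirac operator} is $\mathcal{K}=Q+2T=B-T$, and we put $C=\mathcal{K}^2$. The next
lemma is the Kostant-Parthasarathy formula \cite{Kostant,Agricola}; for the nearly K\"ahler case
see \cite{CH,Driscoll}.

\begin{lemma}\label{lem:square}
The operator $C$ preserves the splitting $\eta=\eta_++\eta_0+\eta_-$, and $C\geq4$ on the
components $\eta_\pm$. Furthermore
\begin{equation}\label{eq:kostant}
C=-\sum_aR_{e_a}^2-\sum_iR_{h_i}^2+\sum_i\nu_i^2+4 .
\end{equation}
\end{lemma}

\begin{proof}
Splitting $[e_a,e_b]$ into its parts in $\mf{m}$ and $\mf{h}$ gives
\[
Q^2=-\sum_aR_{e_a}^2+\sum_{a<b}e_ae_bR_{[e_a,e_b]}
=-\sum_aR_{e_a}^2+\sum_c(e_c\hook\tau)R_{e_c}+2\sum_i\sigma_iR_{h_i}.
\]
As $e_c\tau+\tau e_c=-2e_c\hook\tau$, the middle term is cancelled by $2(QT+TQ)$. Therefore
\[
C=-\sum_aR_{e_a}^2+2\sum_i\sigma_iR_{h_i}+4T^2 .
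\]
Each term preserves the splitting, and on $\eta_\pm$ the right hand side is
$-\sum R_{e_a}^2+4\geq4$. Finally, equivariance gives
$2\sigma_iR_{h_i}=\nu_i^2-R_{h_i}^2-\sigma_i^2$, and \eqref{eq:kostant} follows from
Lemma~\ref{lem:spin}.
\end{proof}

Decompose $\mf{k}_\C$ into irreducible representations $W$ of $H$. By the Peter-Weyl theorem, the
space of complex twisted spinors is the Hilbert sum of the spaces
$V\otimes\Hom_H(V,S_\C\otimes W)$, where $V$ runs over the irreducible representations of $G$.
Formula \eqref{eq:kostant} says that
\begin{equation}\label{eq:spectrum}
C=4+c_V-c_W\qquad\text{on }V\otimes\Hom_H(V,S_\C\otimes W).
\end{equation}

\subsection{Comparison of Eigenvalues}

The following observation replaces the matrix calculations of \cite{Driscoll}.

\begin{proposition}\label{prop:key}
If $0\leq t<2$ then $\ker(B^2-t^2)=\ker(C-t^2)$. If $4$ is not an eigenvalue of $C$, then $\pm2$
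are not eigenvalues of $B$.
\end{proposition}

\begin{proof}
Suppose that $B\eta=\lambda\eta$. Then $\mathcal{K}\eta=(\lambda-T)\eta$, so
\[
C\eta=\lambda\mathcal{K}\eta-\mathcal{K}T\eta=(\lambda^2-\lambda T-2T^2)\eta-QT\eta .
\]
By Lemma~\ref{lem:spin} the last term takes values in $S_0\otimes\mf{k}$. Hence
\begin{equation}\label{eq:key}
C\eta_\pm=(\lambda^2\mp\lambda-2)\,\eta_\pm .
\end{equation}
If $|\lambda|<2$ the coefficient is less than $4$, so $\eta_\pm=0$ by Lemma~\ref{lem:square}. Thus
$T\eta=0$ and $C\eta=\lambda^2\eta$. If $|\lambda|=2$ the coefficient is at most $4$. When $4$ is
not an eigenvalue of $C$ we again get $\eta_\pm=0$, then $C\eta=4\eta$, and so $\eta=0$.

Conversely, let $U=\ker(C-t^2)$ with $0\leq t<2$. By Lemma~\ref{lem:square} the components
$\eta_\pm$ of any $\eta\in U$ vanish, so $B=\mathcal{K}$ on $U$. Since $\mathcal{K}$ commutes with
$C$, it preserves $U$. Therefore $B^2=C=t^2$ on $U$.
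\end{proof}

\section{Deformations of the Standard Instanton}\label{sec:std}

From now on $P=\R^7\times G_2$, and $\Acan$ is the canonical connection on
$G_2\times_{\SU(3)}G_2\to S^6$. Thus $\mf{k}=\mf{g}_2$.

\subsection{The Standard Instanton}

Regard $\mf{m}$ as a complex vector space using $J$. Given a function $z\colon(0,\infty)\to\C$, let
$A^z$ be the $\mf{g}_2$-valued 1-form on $\R^7\setminus\{0\}$ determined by
\begin{equation}\label{eq:ansatz}
g^*A^z=\Ad_gA^z\quad(g\in G_2),\qquad A^z_{re}(e)=0,\qquad
A^z_{re}(ru)=(z(r)-1)u\quad(u\in\mf{m}).
\end{equation}
Let $\theta=g^{-1}\dd g$. Pull $A^z$ back by the map $(r,g)\mapsto rge$ and change gauge by $g$.
The result is
\begin{equation}\label{eq:lift}
\theta+(z-1)\theta_{\mf{m}}=\theta_{\mf{h}}+z\,\theta_{\mf{m}} .
\end{equation}
In particular $z=0$ gives $\Acan$. The \emph{standard instanton} \cite{GN,HILP} is $A^z$ with
$z=(1+\kappa r^2)^{-1}$, for any scale $\kappa>0$. It is smooth on $\R^7$ and asymptotic to
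$\Acan$ with rate $-2$.

\subsection{Virtual Dimension of the Moduli Space}

\begin{proposition}\label{prop:s6}
The eigenvalues of $B$ in $[-2,2]$ are $0$, with multiplicity $2$, and $\pm1$, each with
multiplicity $7$.
\end{proposition}

\begin{proof}
We label representations by dimension. Under $\SU(3)$,
\[
(\mf{g}_2)_\C=\mathbf{8}\oplus\mathbf{3}\oplus\bar{\mathbf{3}},\qquad
S_\C=\mathbf{1}\oplus\mathbf{1}\oplus\mathbf{3}\oplus\bar{\mathbf{3}},\qquad
\mathbf{7}=\mathbf{1}\oplus\mathbf{3}\oplus\bar{\mathbf{3}} .
\]
The usual formula for the Casimir constant in terms of the highest weight $(i,j)$, normalised by
\eqref{eq:cas}, reads
\[
c_V=i^2+3ij+3j^2+5i+9j\quad\text{for }G_2,\qquad c_W=i^2+ij+j^2+3i+3j\quad\text{for }\SU(3).
\]
So $c_W=4$ for $W=\mathbf{3},\bar{\mathbf{3}}$ and $c_W=9$ for $W=\mathbf{8}$. On the other side
$c_{\mathbf{1}}=0$, $c_{\mathbf{7}}=6$, and $c_V\geq12$ for all other $V$.

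By \eqref{eq:spectrum}, an eigenvalue of $C$ is at most $4$ exactly when $c_V\leq c_W$. The pair
$(V,W)=(\mathbf{1},\mathbf{8})$ does not occur, because $S_\C$ contains no copy of $\mathbf{8}$.
Using $\mathbf{3}\otimes\mathbf{8}=\mathbf{3}\oplus\bar{\mathbf{6}}\oplus\mathbf{15}$, the
remaining pairs are
\[
\begin{array}{cc|cc}
V&W&4+c_V-c_W&\dim\Hom_H(V,S_\C\otimes W)\\ \hline
\mathbf{1}&\mathbf{3}&0&1\\
\mathbf{1}&\bar{\mathbf{3}}&0&1\\
\mathbf{7}&\mathbf{8}&1&2
\end{array}
\]
Thus the only eigenvalues of $C$ not exceeding $4$ are $0$ and $1$, with multiplicities $2$ and
$14$. Now apply Proposition~\ref{prop:key} and the symmetry of the spectrum of $B$.
\end{proof}

Substituting into \eqref{eq:index} gives the first of Driscoll's theorems.

\begin{theorem}\label{thm:dim}
The moduli space of $G_2$-instantons on $P$ asymptotic to $\Acan$ with rate $\mu$ has virtual
dimension
\[
\operatorname{virtdim}\mathcal{M}(\Acan,\mu)=
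\begin{cases}1&\text{if }\mu\in(-2,-1),\\ 8&\text{if }\mu\in(-1,0).\end{cases}
\]
\end{theorem}

\begin{remark}
Equation \eqref{eq:key} also accounts for the larger eigenvalues tabulated in \cite{Driscoll}. For
$(V,W)=(\mathbf{7},\mathbf{3})$ it becomes $\lambda^2\mp\lambda-8=0$, with roots
$\frac12(\pm1\pm\sqrt{33})$. The pairs $(\mathbf{14},\mathbf{3})$ and $(\mathbf{14},\mathbf{8})$
give $\frac12(\pm1\pm\sqrt{57})$ and $\frac12(\pm1\pm\sqrt{37})$ in the same way.
\end{remark}

\subsection{Instantons over the Bryant-Salamon Manifolds}

This subsection is not needed later. Section~\ref{sec:eigen} used only two properties of $G/H$: the
form \eqref{eq:bracket} is the real part of the complex volume form of an invariant
$\SU(3)$-structure, and $-\sum h_i^2=4$ on $\mf{m}$. Both hold on $S^3\times S^3$,
$\mathbb{F}_{1,2,3}$ and $\C\mathbb{P}^3$, with the inner product $-\frac1{12}$ times the Killing
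form \cite{HILP,CH}. The smallest non-zero values of $c_V$ for the groups $\SU(2)^3$, $\SU(3)$ and
$\mathrm{Sp}(2)$ are then $\frac92$, $\frac{16}3$ and $5$ respectively.

Consider the limits of the instantons of \cite{Clarke,LO,Oliveira} with gauge group $\SU(2)$ or
$\mathrm{SO}(3)$ that are treated in \cite{Driscoll}. On $S^3\times S^3$ the representation
$\mf{k}_\C$ is irreducible and occurs twice in $\mf{m}_\C$. On the other two links it is the sum of
the trivial character and two conjugate characters, each of which occurs once in $\mf{m}_\C$. In
every case $c_V<c_W$ forces $V$ to be trivial and $c_W=4$. So by Proposition~\ref{prop:key} the
only eigenvalue of $B$ in $(-2,2)$ is $0$, with multiplicity $2$. With \eqref{eq:index} this
recovers the other virtual dimensions found in \cite{Driscoll}.

\begin{corollary}
In each of these cases the virtual dimension is $1$ for $\mu\in(-2,0)$ and $-1$ for
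$\mu\in(-4,-2)$.
\end{corollary}

\section{An Application of the Index Calculation}\label{sec:unique}

Let $A$ be a $G_2$-instanton on $P=\R^7\times G_2$ asymptotic to $\Acan$, with any rate. Its
curvature $F$ satisfies $|\nabla^jF|=O(r^{-2-j})$. Since $\Acan$ is not flat, $F$ is not
identically zero.

\subsection{Invariance of Unobstructed Instantons}

Let $\mf{a}$ be the 22-dimensional space of vector fields
\[
Y(x)=Xx+sx+v,\qquad X\in\mf{g}_2,\quad s\in\R,\quad v\in\R^7 .
\]
By the Bianchi identity and Cartan's formula,
\begin{equation}\label{eq:lie}
\dd_A(Y\hook F)=\nabla_YF+X\cdot F+2sF,
\end{equation}
where $X\cdot F=F(X\cdot,\cdot)+F(\cdot,X\cdot)$. Each term on the right has 2-form part in
$\mf{g}_2$, so $\curl_A(Y\hook F)=0$. Let $\mf{s}\subset\mf{a}$ be the subspace of those $Y$ for
which $Y\hook F=\dd_A\phi$ for some smooth section $\phi$ of $\Ad P$. No decay is required of
$\phi$.

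\begin{lemma}\label{lem:count}
If $A$ is unobstructed then $\dim\mf{s}\geq14$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:s6} we can choose $\epsilon>0$ such that $B$ has no eigenvalue in
$[2,2+\epsilon]$ and $3+\epsilon$ is not an eigenvalue. Then $D_{A,\epsilon}$ and
$D_{A,1+\epsilon}$ are surjective, and $\dim\ker D_{A,\epsilon}=8$ by \eqref{eq:index}.

For $Y\in\mf{a}$ the form $Y\hook F$ lies in $L^2_{k,\epsilon-1}$ for every $k$. So we can solve
$D_A(\phi,b)=(0,Y\hook F)$ with $(\phi,b)\in L^2_{k+1,\epsilon}$, and the solution is smooth by
elliptic regularity. Put
\[
a=Y\hook F-\dd_A\phi=\curl_Ab\ \in L^2_{k,\epsilon-1}.
\]
By \eqref{eq:complex} the first expression shows that $\curl_Aa=0$ and the second that
$\dd_A^*a=0$. Hence $(0,a)\in\ker D_{A,\epsilon}$. It follows that the linear map
$Y\mapsto[Y\hook F]$ from $\mf{a}$ to $\Omega^1/\dd_A\Omega^0$ has rank at most $8$. Its kernel is
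$\mf{s}$.
\end{proof}

\begin{proposition}\label{prop:inv}
If $A$ is unobstructed, there is a point $p\in\R^7$ such that
$\mf{s}=\{X(x-p)\,;\,X\in\mf{g}_2\}$.
\end{proposition}

\begin{proof}
Let $w=|F|^6=O(r^{-12})$ and let $p=\int xw\big/\int w$ be its centre of mass. Suppose that
$Y\hook F=\dd_A\phi$. The left side of \eqref{eq:lie} is then $[F,\phi]$. This is pointwise
orthogonal to $F$, and so is $X\cdot F$. Hence $Y(|F|^2)=-4s|F|^2$ and
\[
\dv(wY)=(7-12)sw=-5sw .
\]
Integrating over $\R^7$ gives $s=0$. Now $\dv(x_jwY)=wY_j$, and a second integration gives
$\int wY=0$. In both cases the boundary term on the sphere of radius $R$ is $O(R^{-4})$. As $Y$ is
affine, we conclude that $Y(p)=0$. So $\mf{s}$ is contained in the stated 14-dimensional space, and
equality follows from Lemma~\ref{lem:count}.
\end{proof}

\subsection{A Uniqueness Theorem}

It remains to identify the instantons with this symmetry. The reduction to \eqref{eq:ansatz} below
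is a case of H.-C.~Wang's description of invariant connections \cite{HCWang}, and equation
\eqref{eq:ode} is due to Harland et al.\ \cite{HILP}. We derive both.

\begin{proposition}\label{prop:class}
Let $A$ be a non-flat $G_2$-instanton on $P$ such that $(Xx)\hook F$ is $\dd_A$-exact for every
$X\in\mf{g}_2$. Then $A$ is gauge equivalent to the standard instanton of some scale $\kappa>0$.
\end{proposition}

\begin{proof}
Trivialise $P$ by parallel transport along rays from the origin, so that $x\hook A=0$. For $Y=Xx$
we have $\mathcal{L}_YA=Y\hook F+\dd_A(A(Y))$, so $\mathcal{L}_YA=-\dd_A\xi$ for some smooth
$\xi\colon\R^7\to\mf{g}_2$. Rotations preserve the condition $x\hook A=0$. Contracting with $x$
therefore shows that $\xi$ is constant along rays, and hence constant. Thus
$\mathcal{L}_YA=[\xi,A]$, which means that $(X,\xi)$ lies in the Lie algebra of the closed subgroup
\[
\Gamma=\{(g,k)\in G_2\times G_2\,;\,g^*A=\Ad_kA\}.
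\]
So the first projection $\mathrm{Lie}(\Gamma)\to\mf{g}_2$ is surjective. The orthogonal complement
of its kernel is an ideal of $\mathrm{Lie}(\Gamma)$, and is the graph of a homomorphism
$\mf{g}_2\to\mf{g}_2$. Such a homomorphism is either zero or an inner automorphism.

If it is zero, then each $A_{re}\colon e^\perp\to\mf{g}_2$ is $\SU(3)$-invariant and so vanishes.
This gives $A=0$, which is excluded. Therefore $g^*A=\Ad_gA$ for all $g\in G_2$, after a constant
change of gauge. By Schur's lemma $A_{re}\colon\mf{m}\to\mf{h}\oplus\mf{m}$ is multiplication by a
complex number. Hence $A=A^z$ for a smooth function $z$, and $z(0)=1$ because $A$ is smooth at the
origin.

Since $\tau$ has type $(3,0)+(0,3)$, equation \eqref{eq:bracket} gives
$[zu,zv]_{\mf{m}}=\bar z^2[u,v]_{\mf{m}}$. From \eqref{eq:lift} we then find that at the point
$re$, for $u,v\in\mf{m}$,
\[
F(e,u)=r^{-1}z'u,\qquad F(u,v)_{\mf{m}}=r^{-2}(\bar z^2-z)[u,v]_{\mf{m}} .
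\]
The instanton equation says that $F$ is orthogonal to $Ju\hook\varphi$. By \eqref{eq:tau} this
means $F(e,u)=\sum_{a<b}\tau(u,e_a,e_b)F(e_a,e_b)$. Take components in $\mf{m}$, and note that
$\sum_{a<b}\tau(u,e_a,e_b)[e_a,e_b]_{\mf{m}}=2u$. We obtain
\begin{equation}\label{eq:ode}
rz'=2(\bar z^2-z).
\end{equation}

Write $z=\alpha+i\beta$. The imaginary part of \eqref{eq:ode} is $r\beta'=-2(2\alpha+1)\beta$. As
$\alpha(0)=1$, the function $\beta^2$ is non-increasing near $r=0$, and $\beta(0)=0$. So $\beta$
vanishes near $0$, and then everywhere since its equation is linear. What remains is
$r\alpha'=2\alpha(\alpha-1)$, whose non-zero solutions are $\alpha=(1+\kappa r^2)^{-1}$. Finally
$\kappa\geq0$ because $A$ is defined on all of $\R^7$, and $\kappa\neq0$ because $A$ is not flat.
\end{proof}

Moving the point $p$ of Proposition~\ref{prop:inv} to the origin and applying
Proposition~\ref{prop:class} gives the second of Driscoll's theorems.

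\begin{theorem}\label{thm:unique}
Every unobstructed $G_2$-instanton on $P=\R^7\times G_2$ which is asymptotic to $\Acan$ is, up to
gauge equivalence and translation, the standard instanton of some scale $\kappa>0$.
\end{theorem}

\end{document}
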